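\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\ILT}{ILT}
\DeclareMathOperator{\exc}{exc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn-rem}[thm]{Definition-Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform bounds for train track maps on graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an expanding train track map $f$ of a graph-of-groups with $E$ edges and trivial edge groups has at most $E(2E-1)$ INP paths, and that this is sharp. If $f$ is $\pi_1$-injective, we bound the number of iterations needed to remove half of the removable illegal turns from any path. For irreducible $f$ the bound is $O(E\log 2E)$, independently of $f$ and of the vertex groups. In general it is $O(E^2\log\|f\|)$, and the factor $\log\|f\|$ is necessary.
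\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E36, 20E06, 20E08}
\keywords{train track, graph of groups, Nielsen path, illegal turn}

\maketitle

\section{Introduction}

Since the work of Bestvina and Handel \cite{BH}, train track maps have been the standard way to follow a free group automorphism under iteration. Legal paths never cancel under such a map $f$, so the difficulty lies at the illegal turns. Some of these persist for ever, as tips of periodic indivisible Nielsen paths, or {\em INP paths}. A reduced path is {\em pseudo-legal} if it is a legal concatenation of legal paths and INP paths. We write $[\gamma]$ for the reduction of $\gamma$ and $\ILT(\gamma)$ for its number of illegal turns.

Lustig \cite[Theorem 1.1]{Lu} considers expanding train track maps of a graph-of-groups $\GG$ with trivial edge groups. Assuming that $\pi_1\GG$ is finitely generated and that $f$ induces an automorphism, he proves three finiteness properties:

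\medskip
{\em The set of INP paths is finite.}

\smallskip
{\em The least exponent $t(\gamma)$ for which $[f^{t(\gamma)}(\gamma)]$ is pseudo-legal is bounded in terms of $f$ and $\ILT(\gamma)$.}

\smallskip
{\em Some power $f^{\hat t}$ halves the number of illegal turns in every path that eventually becomes legal.}
\medskip

\noindent
His proof also covers injective maps that permute the vertices with non-trivial group and have a cancellation bound. It runs through a finite set of INP candidates whose size depends on $f$, and the exponents inherit this dependence. The same is true of the versions known to us for graphs \cite{KL,LU} and for free products \cite{FMS}.

In this paper we weaken the hypotheses and make all three properties uniform. Let $\GG$ have $E\ge1$ edges and $V$ vertices, and let $n$ be the number of vertices that have a non-trivial group or only one gate. Let $m(s)$ and $\|f^s\|$ be the minimum and the maximum of $|f^s(e)|$ over all edges $e$. We set
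\[
K=2E-2V+n\le 2E-1,\qquad Q=2E\,\|f^E\|,\qquad \theta=\min\{s: m(s)\ge Q\}.
\]
The {\em excess} $\exc(\gamma)=\ILT(\gamma)-\min_s\ILT([f^s(\gamma)])$ counts the illegal turns that $\gamma$ will eventually lose.

\begin{thm}\label{main}
Let $\GG$ be a finite graph-of-groups with trivial edge groups and arbitrary vertex groups, and let $f:\GG\to\GG$ be an expanding train track map.
\begin{enumerate}
\item Up to reversal, there are at most $K(K+1)/2\le E(2E-1)$ INP paths in $\GG$.
\end{enumerate}
Assume now that $f$ is injective on $\pi_1\GG$, and put $\hat t=13000\,\theta$. Then every reduced edge path or loop $\gamma$ satisfies:
\begin{enumerate}\setcounter{enumi}{1}
\item $t(\gamma)\le \hat t\,\lceil\log_2(1+\ILT(\gamma))\rceil$.
\item $\exc([f^{\hat t}(\gamma)])\le\frac12\exc(\gamma)$.
\end{enumerate}
\end{thm}

If $\gamma$ eventually becomes legal, then $\exc=\ILT$, so (3) contains the third property above. We have not optimized the constant. The size of $\theta$ and the quality of the bounds are described next.

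\begin{thm}\label{size}
\begin{enumerate}
\item If the transition matrix of $f$ is irreducible, with Perron--Frobenius eigenvalue $\lambda$, then
\[
\theta\le 3E+\lceil\log_\lambda 2E\rceil\le E\,(3+\lceil\log_2 2E\rceil).
\]
In particular the exponents in Theorem \ref{main} are then bounded independently of $f$.
\item In general, $\theta\le E\,\lceil\log_22E+E\log_2\|f\|\rceil$.
\item For every $E$ the bound $E(2E-1)$ is attained by an injective map with irreducible transition matrix.
\item There are free group automorphisms $f$ and paths $\gamma$ with one illegal turn such that $f$ has irreducible transition matrix and $t(\gamma)=E-1$, for every $E\ge2$. There are others with $E=3$, $\|f\|$ arbitrarily large, and $t(\gamma)\ge\log_2(\|f\|-1)$.
\item Parts (2) and (3) of Theorem \ref{main} fail without injectivity, for every choice of $\hat t$.
\end{enumerate}
\end{thm}

Thus for fixed $E$ the dependence of $\hat t$ on $\|f\|$ has the right order. For irreducible maps the dependence on $E$ is optimal up to a factor $\log E$, and this factor disappears when $\lambda^E\ge E$. We do not know whether it can always be removed.

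To our knowledge, an exponent independent of $f$ is new already for fully irreducible automorphisms of free groups. More was known about the number of INP paths. Kapovich and Lustig \cite{KL} observe that for fully irreducible automorphisms it is bounded in terms of the rank, by the index inequality of \cite{GJLL}. That inequality was extended to injective endomorphisms of free groups by Zhang and Zhao \cite{ZZ}. For automorphisms of free products it was extended by Martino and, under extra hypotheses and in a sharper form, by Lyman (see \cite{Ly}). So the point of Theorem \ref{main} (1) is its sharpness and the absence of hypotheses. For algorithms that find INP paths in graphs see \cite{Ka}, and for generalized Baumslag--Solitar groups see \cite{Pa}.

The main tool is Proposition \ref{cycle}. We fold the branches of several illegal turns, stop a fixed distance short of the end of the cancellation, and count with the Euler characteristic. This shows that a long cancellation can end in only $K$ ways. The count is close to that of the ``illegality'' in \cite{BF}, and a symbolic relative of the conclusion is the bound of Espinoza and Maass \cite{EM} on asymptotic classes. Sections \ref{sec:anchors}--\ref{sec:one} turn the count into periodicity. Section \ref{sec:many} treats paths with many illegal turns, and section \ref{sec:ex} contains the examples.

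\section{Trees, legal paths, forks}\label{sec:prelim}

Let $G=\pi_1\GG$, and let $T$ be the Bass--Serre tree, with edges of length $1$. Edge stabilizers are trivial, and no element inverts an edge. We fix a lift $f:T\to T$, so that $f(gx)=\phi(g)f(x)$ for an endomorphism $\phi$ of $G$. The {\em lifts} of $f^p$ are the maps $gf^p$ with $g\in G$. As usual, $f$ maps each edge linearly onto a non-trivial edge path.

For an oriented edge $e$, let $Df(e)$ be the first edge of $f(e)$. Two oriented edges with the same initial vertex lie in the same {\em gate} if a power of $Df$ identifies them. A turn formed by two distinct edges is {\em illegal} if they lie in the same gate. A reduced path without illegal turns is {\em legal}. That $f$ is an {\em expanding train track map} means that all $f^s(e)$ are legal and that $m(s)\ge2$ for some $s$.

An {\em INP path} in $T$ is a segment with exactly one illegal turn, its {\em tip}, whose endpoints are both fixed by one lift of a positive power of $f$. The endpoints need not be vertices. The INP paths in $\GG$ are the $G$-orbits of these segments.

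If $|f^E(e)|=1$, then two of the edges $e,f(e),\dots,f^E(e)$ lie in one orbit, and $e$ never grows. Hence $m(E)\ge2$, and $f^E$ at least doubles the length of every legal segment. Since $m$ is supermultiplicative and $\|f^s\|$ is submultiplicative, we have
\[
Q\ge4E,\qquad \theta>E,\qquad m(j\theta)\ge Q^j,\qquad \|f^{jE}\|\le Q^j .
\]

\begin{convention}
We assume that $\phi$ is injective, except in Proposition \ref{noninj} and Example \ref{ex:noninj}. Thus $g=1$ whenever some $\phi^s(g)$ fixes an edge. We put $R=Q^2$.
\end{convention}

\begin{lem}\label{dir}
If two oriented edges satisfy $Df^s(e)=Df^s(e')$ for some $s$, then $Df^{2E}(e)=Df^{2E}(e')$.
\end{lem}

\begin{proof}
There are $2E$ orbits of oriented edges, so the orbits of $d=Df^{2E}(e)$ and $d'=Df^{2E}(e')$ are periodic under $Df$. Since $Df^s(d)=Df^s(d')$, these orbits coincide, say $d'=gd$. Then $\phi^s(g)$ fixes an edge.
\end{proof}

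The next lemma combines bounded cancellation with recognizability in the sense of Moss\'e \cite{Mo}. Its proof is a fibre product argument as in \cite{St}.

\begin{lem}\label{rec}
Let $\alpha,\beta$ be legal edge paths with $f^s(\alpha)\subset f^s(\beta)$ for some $s$. Then $\beta$ contains all edges of $\alpha$ except possibly the first $R$ and the last $R$.
\end{lem}

\begin{proof}
Subdivide $T$ into {\em small edges} so that $h=f^E$ maps small edges to edges. There are at most $Q$ orbits of oriented small edges. The orbit of a pair $(\epsilon,\epsilon')$ with $h(\epsilon)=h(\epsilon')$ is determined by the orbits of $\epsilon$ and $\epsilon'$. So there are at most $Q^2$ orbits of such pairs.

Let $\epsilon_1\dots\epsilon_\nu$ and $\epsilon'_1\dots\epsilon'_\nu$ be legal paths with $h(\epsilon_i)=h(\epsilon_i')$ and $\epsilon_i\ne\epsilon_i'$ for all $i$. We claim that $\nu\le Q^2$. Otherwise $g(\epsilon_i,\epsilon_i')=(\epsilon_l,\epsilon_l')$ for some $g$ and some $i<l$. Then $g$ is hyperbolic, and its axis is legal and contains both $\epsilon_i$ and $\epsilon_i'$. This is impossible, as $h$ is injective on legal paths.

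Two segments in a tree have connected intersection. So if a legal path of small edges has its $h$-image in $h(\beta)$, then it lies in $\beta$ up to $Q^2$ small edges at each end.

For the lemma we may assume that $s$ is a multiple of $E$, and we use induction on $s/E$. By induction $h(\alpha)$ lies in $h(\beta)$ up to $R$ edges at each end. Hence $\alpha$ lies in $\beta$ up to $R+Q^2=2R$ small edges at each end. Every edge contains at least two small edges, which gives the claim.
\end{proof}

\begin{lem}\label{shift}
Let $\alpha$ be a legal edge path, let $\delta\ge1$ be an integer with $m(s)>\delta$, and let $g\in G$. Suppose that an edge path $\sigma$ with $|\sigma|\ge Q^4\delta^2$ and its translate $\phi^s(g)\sigma$ are oriented subpaths of $f^s(\alpha)$, with initial points at distance at most $\delta$. Then $g=1$.
\end{lem}

\begin{proof}
Suppose $g\neq1$, and put $J_j=f^{s-j}(\alpha)\cap f^{s-j}(g\alpha)$ for $0\le j\le s$. An edge $e$ of $J_j$ has the form $\phi^{s-j}(g)e'$ for another edge $e'$ of $f^{s-j}(\alpha)$. The paths $f^j(e)$ and $f^j(e')$ have disjoint interiors and differ by a shift of at most $\delta$ along $f^s(\alpha)$. Hence $|f^j(e)|\le\delta$. In particular $J_j$ contains no edge for $j=\min(s,E\delta)$.

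By Lemma \ref{rec}, $f(J_{j+1})$ covers all but $2(R+1)\|f\|$ edges of $J_j$. Therefore
\[
|f^j(J_j)|\le |f^{j+1}(J_{j+1})|+2(R+1)\|f\|\delta .
\]
Summing gives $|\sigma|\le|J_0|\le2(R+1)\|f\|E\delta^2<Q^4\delta^2$, a contradiction.
\end{proof}

The following objects are a variant of the ``long turns'' of \cite{CL}.

\begin{defn-rem}\label{fork}
A {\em fork} $\xi=(\alpha,\beta)$ is a pair of legal edge paths in $T$, its {\em branches}, with the same initial vertex. Its {\em stem} is $\alpha\cap\beta$, its {\em tip} is the terminal vertex of the stem, and its {\em $k$-stem} consists of the last $k$ edges of the stem. The fork is {\em illegal} if both branches continue past the tip and form an illegal turn there, which we call the {\em turn of $\xi$}. Elements of $G$ and lifts of powers of $f$ act on forks branch by branch. We note:
\begin{enumerate}
\item[(a)] If $f\xi$ is illegal, then so is $\xi$.
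\item[(b)] If $\xi$ is illegal and $s\ge2E$, then the stem of $f^s\xi$ extends at least $m(s-2E)$ edges beyond the image of the tip of $\xi$. This follows from Lemma \ref{dir}.
\item[(c)] If a point on a branch of $\xi$ is mapped by some $f^s$ into the stem of $f^s\xi$, then it lies at most $2R+1\le3R$ beyond the tip of $\xi$. This follows from Lemma \ref{rec}.
\end{enumerate}
We say that $\xi$ {\em contains} the INP path $\sigma$ if $\sigma$ joins a point of $\alpha$ to a point of $\beta$.
\end{defn-rem}

\begin{lem}\label{inp}
Suppose that $\xi$ contains the INP path $\sigma$. Then each $f^s\xi$ is illegal and contains the INP path $[f^s(\sigma)]$. The endpoints of $\sigma$ lie at most $3R$ beyond the tip, and $\xi$ contains no other INP path. Moreover, the map $\sigma\mapsto[f(\sigma)]$ on oriented INP paths is injective and permutes their orbits.
\end{lem}

\begin{proof}
The segments $[f^s(\sigma)]$ are periodic modulo $G$, whereas non-degenerate legal segments grow without bound. So these segments are not legal, which gives the first claim. It also follows that each point of $\sigma$ other than an endpoint is eventually mapped into the stem, so that (c) gives the bound $3R$. Two different endpoints of INP paths on one branch would bound a legal segment all of whose images have length at most $3R$, which is impossible.

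Finally, each orbit of INP paths is periodic. So if $[f(\sigma)]=[f(\sigma')]$, then $\sigma'=g\sigma$ for some $g$, and $\phi(g)$ fixes an edge.
\end{proof}

\section{Folds and cycles of turns}\label{sec:folds}

\begin{prop}\label{cycle}
Let $k\ge1$ and $s\ge 2E$ satisfy $m(s-2E)\ge k$. Let $\eta_0,\dots,\eta_K$ be forks such that all $f^s\eta_j$ are illegal. Then there are distinct indices $j_1,\dots,j_\nu$ with $\nu\ge2$, and elements $g_i\in G$, such that the forks $f^s(g_i\eta_{j_i})$ have the same $k$-stem and their turns form a cycle
\[
\{u_1,u_2\},\ \{u_2,u_3\},\ \dots,\ \{u_\nu,u_1\}.
\]
\end{prop}

\begin{proof}
Put $h=f^s$. Let $X$ be the subdivision of $T$ on which $h$ maps edges to edges, and call the vertices of $T$ {\em old}. We may remove the stems of the $\eta_j$. Write the branches of $\eta_j$ in $X$ as $a_1a_2\dots$ and $b_1b_2\dots$, and let $n_j$ be the length of the stem of $h\eta_j$. By (b) we have $n_j\ge k$.

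Identify $ga_i$ with $gb_i$ for all $j$, all $g\in G$ and all $i\le n_j-k$. The quotient $Z$ arises from $X$ by finitely many equivariant folds, and $h$ factors through it. We call $(a_{n_j-k+1},b_{n_j-k+1})$ the {\em stop} of $\eta_j$.

\smallskip\noindent
STEP 1: {\em The stops contain a cycle in $Z$.}
Let $Y$ be any stage of the folding. An {\em $h$-class} in $Y$ is a maximal set of oriented edges with the same initial vertex and the same $h$-image. Distinct edges with the same $h$-image lie in distinct orbits. Call a vertex {\em exceptional} if it has non-trivial stabilizer or only one $h$-class. Let $E_Y$, $V_Y$ and $n_Y$ count the orbits of edges, vertices and exceptional vertices, and put
\[
\kappa(Y)=2E_Y-2V_Y+n_Y .
\]
By Lemma \ref{dir} the $h$-classes at old vertices are the gates, so $\kappa(X)=K$.

A fold of $[v,w]$ with $[v,w']$ lowers $E_Y$ by one. If $w$ and $w'$ lie in one orbit, then $V_Y$ is unchanged and $n_Y$ grows by at most one. Otherwise $V_Y$ drops by one and $n_Y$ does not grow, since two non-exceptional vertices merge into a non-exceptional one. Hence $\kappa(Z)\le K$.

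The number of orbits of $h$-classes in $Z$ is at least $2V_Z-n_Z$. Consider the graph whose vertices are the $2E_Z$ orbits of oriented edges of $Z$, and whose edges are the $K+1$ stops. The two edges of a stop lie in one $h$-class, so this graph has at least $2V_Z-n_Z$ components. A forest in it thus has at most $\kappa(Z)\le K$ edges. So it contains a cycle, possibly a loop, and this cycle lifts to a single $h$-class of $Z$.

Lifting further, we get a cyclic sequence of oriented edges of $X$ in which each consecutive pair is
\begin{enumerate}
\item[(i)] one of the identified pairs $\{ga_i,gb_i\}$, or its reverse, or
\item[(ii)] a translate of the stop of some $\eta_j$.
\end{enumerate}
Type (ii) occurs at least once, and at most once for each $j$.

\smallskip\noindent
STEP 2: {\em Words.}
A {\em word} of an oriented edge $\epsilon$ of $X$ is the $h$-image of a legal path in $X$ which starts with $\epsilon$, and which either has $k+1$ edges or is shorter and ends at an old vertex.

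Let $W$ be a path in $T$ with $1\le|W|\le k$. A word is {\em plain at $W$} if it equals $W$, or if it has $k+1$ edges and consists of $W$ followed by an initial segment of $h(e)$ for an edge $e$ of $T$. The passage between two words that are plain at $W$ is a {\em switch at $W$}. Old vertices are more than $k$ edges apart in $X$. So two words of the same edge are equal or differ by a switch.

The two edges in a pair of type (i) have a common word. For $\{ga_i,gb_i\}$ this holds because $i+k\le n_j$. For the reversed pair, follow both branches back towards their old initial vertex. The two edges in a pair of type (ii) have words $Su$ and $Su'$, where $S$ and $\{u,u'\}$ are the $k$-stem and the turn of $h(g\eta_j)$. We call the passage from $Su$ to $Su'$ a {\em fork step}.

We thus have a cyclic sequence of words, linked by switches and fork steps. It has at least one fork step, and at most one for each $j$.

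\smallskip\noindent
STEP 3: {\em Removing the switches.}
Take such a sequence with the fewest switches. Suppose that it has a switch, and choose one at a path $W$ of minimal length. No step changes the first $|W|$ edges, so all words begin with $W$. Label each word by the gate of its next edge, or by $\emptyset$ if it equals $W$. Fork steps preserve the label, since their turns are illegal. So do the switches at longer paths.

A word that is plain at $W$ is determined by its label. Indeed, if $h(e)$ and $h(e')$ begin in the same gate, then $Df^{2E}(e)=Df^{2E}(e')$ by Lemma \ref{dir}. Thus $h(e)$ and $h(e')$ share their first $m(s-2E)\ge k$ edges.

Now cut the cyclic sequence at all switches at $W$. Each piece begins and ends with words that are plain at $W$ and have the same label, so the piece closes up. One of the pieces contains a fork step and has fewer switches, a contradiction.

So there are only fork steps. They all have the same $k$-stem, and their turns form a closed walk. This walk contains the required cycle.
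\end{proof}

\begin{rem}\label{forest}
We will use Proposition \ref{cycle} against the following choice. In a rooted tree with $\nu$ leaves one can choose $\nu-1$ pairs of leaves so that, at each branch point, the turns of the pairs that separate there form a spanning tree on the outgoing edges. The turns of these pairs contain no cycle.
\end{rem}

\section{Anchors and histories}\label{sec:anchors}

We fix the constants
\[
r=4R,\qquad \delta=Q^4,\qquad L=Q^{13},\qquad k=Q^{16},\qquad t_0=18\,\theta,
\]
and put $G'=\phi^{t_0}(G)$. Note that $m(t_0-2E)\ge k$ and $(K+1)r\le\delta$.

A fork is {\em mature} if it is illegal and of the form $f^{t_0}\eta$. By Proposition \ref{cycle}, the $k$-stems of mature forks form at most $K$ orbits under $G'$. If $K=0$ there are no mature forks and no INP paths, and Propositions \ref{count} and \ref{one} below are trivial. In their proofs we assume $K\ge1$.

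Two such $k$-stems are {\em close} if their intersection has at least $L$ edges, is oriented in the same way by both, and ends within distance $r$ of both tips. An {\em anchor} is a class of the equivalence relation generated by closeness. We write $a(\xi)$ for the anchor of the $k$-stem of a mature fork $\xi$.

\begin{lem}\label{anchor}
Every anchor has trivial stabilizer in $G'$. Its members have in common a non-trivial edge path, the {\em core}, which ends within distance $\delta$ of each of their tips.
\end{lem}

\begin{proof}
Consider at most $K+1$ stems that are linked by a tree of closeness relations. Parametrize them by length, so that linked stems have the same parameter on their intersection. If $c$ is the least parameter of a tip, then all tips have parameter at most $c+Kr$. Each intersection of two linked stems covers the parameters from $c+Kr-L$ to $c-r$. So the stems share a segment with at least $L-\delta$ edges, which ends within $\delta$ of each tip.

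Suppose that an anchor contains distinct stems $S$ and $gS$ with $g\in G'$, and take a shortest chain of close stems joining such a pair. It has at most $K+1$ members, since there are at most $K$ orbits. If $\sigma$ is their common segment, then $\sigma$ and $g^{-1}\sigma$ both lie in $S$, at offset at most $\delta$. We have $|\sigma|\ge L-\delta\ge Q^4\delta^2$, so Lemma \ref{shift} with $s=t_0$ gives $g=1$, a contradiction.

Hence an anchor meets each orbit at most once. So it has trivial stabilizer and at most $K$ members, and the first paragraph provides the core.
\end{proof}

\begin{lem}\label{back}
Let $\xi,\xi'$ be mature and let $j\le K$. If $f^j\xi$ and $f^j\xi'$ are illegal and have the same $k$-stem, then $a(\xi)=a(\xi')$.
\end{lem}

\begin{proof}
Let $\sigma$ be the last $L+5R$ edges of the stem of $\xi$. By (c), and since $\|f^j\|(L+8R)\le k$, the path $f^j(\sigma)$ lies in the common $k$-stem. By Lemma \ref{rec}, $\sigma$ lies on a branch of $\xi'$ up to $R$ edges at each end. By (c) again, at most $3R$ further edges of $\sigma$ lie beyond the tip of $\xi'$. So the two stems share $L$ edges that end within $4R=r$ of the tip of $\xi$. By symmetry their intersection also ends within $r$ of the tip of $\xi'$. Thus the $k$-stems are close.
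\end{proof}

If $\xi$ is mature and $f^\ell\xi$ is illegal, we define the {\em history}
\[
H_\ell(\xi)=\bigl(a(\xi),a(f\xi),\dots,a(f^\ell\xi)\bigr).
\]
Let $g\in G'$ act on the entry $a(f^j\xi)$ by $\phi^j(g)$, so that $H_\ell(g\xi)=gH_\ell(\xi)$. Lemma \ref{back}, and Proposition \ref{cycle} with $s=t_0+K$, give:

\begin{lem}\label{hist}
The $k$-stem of $f^K\xi$ determines $H_K(\xi)$. The histories $H_K(\xi)$ form at most $K$ orbits under $G'$. \qed
\end{lem}

\section{Counting INP paths}\label{sec:count}

An {\em end germ} of an INP path is its germ at one of its two endpoints.

\begin{prop}\label{count}
There are at most $K(K+1)/2$ orbits of unoriented INP paths, and at most $2K$ orbits of end germs.
\end{prop}

\begin{proof}
It suffices to prove the bounds for any finite set of orbits of INP paths. Passing to a power of $f$ does not change $K$. So we may assume that the endpoints of each path $\sigma$ in these orbits are fixed by a lift $F$ of $f$. This lift is unique.

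The $F$-iterates of either half of $\sigma$ increase to a legal ray. The two rays merge at the tip, so they define the same end $\omega$ of $T$. Call $(F,\omega)$ the {\em type} of $\sigma$. Then $g\sigma$ has type $(gFg^{-1},g\omega)$.

The group $G$ acts freely on types. Indeed, a non-trivial $g$ fixing $\omega$ translates a subray of our ray along itself. If $g$ also commuted with $F$, then $F^E$ would preserve the length of $[v,gv]$ for points $v$ far out on the ray, instead of doubling it.

Choose one type from each orbit that occurs. Let $\nu_i\ge2$ be the number of endpoints of our paths of the $i$-th chosen type. Distinct fixed points of $F$ are never joined by a legal path. So the rays from these endpoints to $\omega$ form a tree with $\nu_i$ leaves, rooted at $\omega$. Any two leaves are joined by an INP path of the same type. We claim that
\begin{equation}\label{rank}
\sum_i(\nu_i-1)\le K .
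\end{equation}
This gives $\sum\binom{\nu_i}2\le K(K+1)/2$ and $\sum\nu_i\le2K$, as required.

In each tree choose $\nu_i-1$ INP paths as in Remark \ref{forest}. Prolong their halves to edge paths, to get forks based at their tips. If (\ref{rank}) fails, then Proposition \ref{cycle} gives translates $\zeta_j=g_j\eta_j$ of some of these forks such that the $f^{t_0+K}\zeta_j$ have one $k$-stem and their turns form a cycle.

Let $F_j=c_j^{-1}f$ be the lift belonging to $\zeta_j$, with $c_j\in G$. The fork $F_j\zeta_j$ arises from $\zeta_j$ by adding a stem and prolonging the branches. Hence
\[
a(f^{t_0+1}\zeta_j)=\phi^{t_0}(c_j)\,a(f^{t_0}\zeta_j).
\]
By Lemma \ref{hist} the two anchors in this equation do not depend on $j$. So by Lemma \ref{anchor} all $F_j$ are equal to one lift $F$.

It follows that the forks $F^{t_0+K}\zeta_j$ have one $k$-stem and that their turns, which are those of the $\zeta_j$, form a cycle. An edge of this stem lies on all the rays involved, and so do its $F$-iterates. So all $\zeta_j$ have the same type. The $\eta_j$ therefore come from the same tree, and all $g_j$ are equal. This contradicts Remark \ref{forest}.
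\end{proof}

We now reduce the general case to the injective one. For graphs, compare \cite{DKL}.

\begin{prop}\label{noninj}
The bound $K(K+1)/2$ holds also if $\phi$ is not injective.
\end{prop}

\begin{proof}
Put $N_j=\ker\phi^j$ and $N=\bigcup N_j$. Through $\phi^j$, the group $G/N_j$ acts on the tree $T_j=f^j(T)$, with trivial edge stabilizers and finite quotient. The map $f^i:T_j\to T_{j+i}$ is the projection to the graph $T_j/N_{j+i}$, followed by finitely many $G/N_{j+i}$-equivariant folds of a subdivision.

Define $\kappa$ for all these graphs as in Step 1 of Proposition \ref{cycle}, using gates in place of $h$-classes. Neither the projection nor a fold increases $\kappa$, and $\kappa\ge-2$. Choose $j$ with $\kappa(T_j)$ minimal. Then every fold between $T_j/N_{j+i}$ and $T_{j+i}$ preserves $\kappa$. So it merges two vertices from different orbits, one of which has trivial stabilizer. Such a fold is a homotopy equivalence. Hence every $T_j/N_{j+i}$ is a tree, and so is their direct limit $\bar T=T_j/N$.

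The group $G/N$ acts on $\bar T$ with trivial edge stabilizers, and $\kappa(\bar T)\le K$. Legal turns stay non-degenerate in $\bar T$. So $f$ induces an expanding train track map on $\bar T$, and the associated endomorphism of $G/N$ is injective.

Points of $T$ with the same image in $\bar T$ are identified by a power of $f$. Hence the endpoints of an INP path have distinct images in $\bar T$, and these are joined by an INP path. If two INP paths give the same orbit in $\bar T$, then their reduced images under a high power of $f$ lie in one $G$-orbit. By periodicity, so do the paths themselves. Now apply Proposition \ref{count} to $\bar T$.
\end{proof}

\section{Paths with one illegal turn}\label{sec:one}

\begin{prop}\label{one}
If the fork $f^{70\theta}\eta$ is illegal, then it contains an INP path.
\end{prop}

\begin{proof}
Put $u=t_0+K$, $w=19\theta$ and $s_1=u+w+4K$, and let $\xi_s=f^{t_0+K+s}\eta$. Since $2t_0+w+7K\le70\theta$, the history $H_K(\xi_s)$ is defined for $-K\le s\le s_1$. Write $a_s=a(\xi_s)$.

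\smallskip\noindent
STEP 1: {\em The anchors are periodic.}
This is the argument of Morse and Hedlund \cite{MH}. Let $P(\ell)$ be the number of orbits among the $H_\ell(\xi_s)$ with $-K\le s\le s_1$. It is non-decreasing, and $1\le P(0)\le P(K)\le K$. So $P(\ell)=P(\ell+1)$ for some $\ell<K$. Then the orbit of $H_\ell(\xi_s)$ determines that of $H_{\ell+1}(\xi_s)$, and hence that of $H_\ell(\xi_{s+1})$. From $s=0$ on, these orbits are therefore periodic with some period $p\le K$, and pairwise distinct within a period. In particular:
\begin{equation}\label{distinct}
\text{the histories } H_K(\xi_{t_0+\rho}),\ 0\le\rho<p,\ \text{lie in distinct orbits.}
\end{equation}

Choose $g_s\in G'$ with $H_{\ell+1}(\xi_s)=g_sH_{\ell+1}(\xi_{s+p})$. Then
\[
\phi(g_s)\,a_{s+p+1}=a_{s+1}=g_{s+1}\,a_{s+p+1},
\]
so $g_{s+1}=\phi(g_s)$ by Lemma \ref{anchor}. The lifts $F_s=g_sf^p$ thus satisfy $fF_s=F_{s+1}f$.

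Put $\xi_{s,i}=F_s^i\xi_s$, and let $\alpha_{s,i}$ be its first branch. Then $f\xi_{s,i}=\xi_{s+1,i}$. By induction on $i$, the fork $\xi_{s,i}$ is mature with anchor $a_s$ as long as $s+ip\le s_1$. Let $i_0=\lfloor K/p\rfloor+1$, so that $K<i_0p\le2K$. Below we always have $0\le i\le i_0$.

\smallskip\noindent
STEP 2: {\em Two branches meet.}
For $0\le\rho<p$, let $o_\rho$ be the initial vertex of the core of $a_\rho$, and let $y_\rho$ be the terminal vertex of the core of $a_{\rho+u+w}$. Let $x_{\rho,i}$ be the point of $\alpha_{\rho+u,i}$ that $f^w$ maps to $y_\rho$. It lies beyond $f^u(o_\rho)$, because $m(u+w)>\delta$. We claim that $x_{\rho,i}=x_{\rho,i'}$ for some $\rho$ and some $i<i'$.

Suppose not. For each $\rho$, the legal segments from $f^u(o_\rho)$ to the $x_{\rho,i}$ all have the same $f^w$-image. So they form a rooted tree with $i_0+1$ leaves, which branches only at illegal turns. Choose $i_0$ pairs $(i,i')$ as in Remark \ref{forest}. For each pair, let $\zeta$ be the fork formed by the parts of $\alpha_{\rho,i}$ and $\alpha_{\rho,i'}$ that start at $o_\rho$. Then $f^u\zeta$ is illegal. In total we have $i_0p>K$ forks.

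Let $t_0\le s\le u$, and let $x$ be the point of $\alpha_{\rho+s,i}$ that is mapped to $y_\rho$. By (c), $x$ lies at most $3R$ beyond the tips of both $f^s\zeta$ and $\xi_{\rho+s,i}$. It lies beyond the first of these tips. It lies less than one edge before the second, if at all, since $m(w)>\delta$. So the two tips are at distance at most $r$ on $\alpha_{\rho+s,i}$, and the two $k$-stems are close. This shows that
\[
H_K(f^{t_0}\zeta)=H_K(\xi_{t_0+\rho}).
\]

Now apply Proposition \ref{cycle} to these forks, with exponent $u$. It gives translates whose $f^u$-images have one $k$-stem and whose turns form a cycle. By Lemma \ref{hist} and (\ref{distinct}), they all belong to the same $\rho$. By Lemma \ref{anchor}, the translating elements are all equal. This contradicts Remark \ref{forest} and proves the claim.

\smallskip\noindent
STEP 3: {\em A periodic point on the branch.}
With $\rho,i,i'$ as in the claim, put
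\[
\xi=\xi_{\rho+u,i},\qquad \alpha=\alpha_{\rho+u,i},\qquad x=x_{\rho,i},\qquad \Phi=F_{\rho+u}^{\,i'-i}.
\]
Here $\Phi$ is a lift of $f^q$ with $1\le q\le4E$, so $\|f^q\|\le Q^4$. The paths $\alpha$ and $\Phi(\alpha)$ share the segment from $f^u(o_\rho)$ to $x$. Let $e$ be the edge containing a terminal piece of this segment. For a legal segment $I$, let $|I|_w$ be the length of $f^w(I)$. Note that $|\Phi(I)|_w\le Q^4(|I|_w+2)$.

The point $f^w(x)=y_\rho$ lies at most $\delta$ before the tips of $f^w\xi$ and of $f^w\Phi\xi$. By (c) for $f^w\xi$, the point $f^w(\Phi x)$ then lies at most $Q^4(\delta+3R)\le Q^9$ before the tip of $f^w\Phi\xi$. Both $x$ and $\Phi x$ lie on $\Phi(\alpha)$, so
\begin{equation}\label{near}
|[x,\Phi x]|_w\le Q^9 .
\end{equation}

We claim that $\Phi(e)\supset e$. Otherwise an endpoint $v$ of $e$ lies on $[x,\Phi x]$. Then
\[
|[v,\Phi v]|_w\le Q^9+Q^4(Q^9+2)<m(w).
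\]
Since $v$ and $\Phi v$ are vertices, this forces $\Phi v=v$. But $e$ and $\Phi(e)$ are equally oriented subpaths of $\Phi(\alpha)$, so $\Phi(e)\supset e$ after all. Hence $\Phi$ fixes a point $x^*\in e$.

Let $d_j$ be the length of $f^j([x^*,x])$. By (\ref{near}) we have $d_{j+1}\le d_{j+q}\le d_j+Q^9$ for $j\le w$. Thus $2d_{w-E}\le d_w\le d_{w-E}+EQ^9$, which gives $d_w\le2EQ^9$. So $f^w(x^*)$ lies at most $2EQ^9+\delta\le Q^{10}$ before the tip of $f^w\xi$, if it lies before the tip at all.

It follows that $f^j(x^*)$ is not in the stem of $f^j\xi$ for $j\le6E$. Otherwise, by (b), $f^w(x^*)$ would lie at least $m(w-8E)\ge Q^{11}$ before that tip.

\smallskip\noindent
STEP 4: {\em The INP path.}
The map $f^{p-\rho}F_{\rho+u}^{\,i_0-i}$ is a lift of $f^j$ with $j\le3K\le6E$, and it carries $\xi$ to $\xi_{p+u,i_0}$. It carries $x^*$ to an $F_{p+u}$-periodic point on the first branch, strictly beyond the tip. Steps 2 and 3 apply equally to the second branches. They give such a point on the second branch of the same fork $\xi_{p+u,i_0}$.

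The segment between these two points has one illegal turn, and a power of $F_{p+u}$ fixes both its endpoints. So it is an INP path. Since $\xi_{p+u,i_0}$ is a translate of $f^s\eta$ for some $s\le70\theta$, Lemma \ref{inp} finishes the proof.
\end{proof}

\section{Paths with many illegal turns}\label{sec:many}

As in \cite{LU}, we apply the result for one illegal turn to short blocks of a path. We must also control how long it takes overlapping INP paths to collide, and how many INP paths can be destroyed later. Note that a path is pseudo-legal exactly if its illegal turns are the tips of INP subpaths with disjoint interiors. Reduced images of pseudo-legal paths are pseudo-legal, with the same number of illegal turns.

\begin{lem}\label{sep}
Let $I$ be a non-degenerate legal segment whose germs at both endpoints are end germs of INP paths. Then $f^{16E}(I)$ contains an edge.
\end{lem}

\begin{proof}
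Subdivide $T$ at the $f$-preimages of the vertices. The {\em itinerary} of a germ at an endpoint of $I$ lists the orbits of the subdivision edges, oriented like $I$, that contain its successive images. By Proposition \ref{count}, both itineraries are periodic with period at most $2K\le4E$.

They agree as long as the images of $I$ have no vertex in their interior. Conversely, if $I$ lies in an edge and they agree for ever, then all images of $I$ lie in edges, which is impossible. By the theorem of Fine and Wilf \cite{FW}, sequences with periods $p$ and $p'$ that agree in their first $p+p'$ terms are equal. So a vertex appears in the interior within $8E$ steps.

Repeat the argument for the segment between this vertex and one endpoint. After $2E$ steps the itinerary at the vertex is periodic, with period at most $2E$. So a second vertex appears within $8E$ further steps.
\end{proof}

\begin{prop}\label{loss}
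Let $\tau=90\theta$, let $\gamma$ be a reduced edge path or loop, and put $\gamma'=[f^\tau(\gamma)]$ and $d=\ILT(\gamma)-\ILT(\gamma')$. If $d=0$, then $\gamma'$ is pseudo-legal. In all cases $\exc(\gamma')\le200\,d$.
\end{prop}

\begin{proof}
We first treat a path $\gamma=\gamma_0\gamma_1\dots\gamma_q$ in $T$, written as the concatenation of its maximal legal subpaths. For $0<i<q$, call $\gamma_i$ {\em safe} if $[f^\tau(\gamma_{i-1}\gamma_i\gamma_{i+1})]$ still has two illegal turns. The blocks $\gamma_{i-1}\gamma_i\gamma_{i+1}$ with $i$ in one residue class modulo $3$ do not overlap, and reducing a concatenation creates at most one illegal turn per junction. So at most $3d$ of the $\gamma_i$ are unsafe.

Let $\gamma_i$ be safe. Then the parts of $f^\tau(\gamma_i)$ that cancel at its two ends are disjoint, and the forks at the two ends of $\gamma_i$ have illegal $f^\tau$-images. By Proposition \ref{one}, their $f^{70\theta}$-images contain INP paths.

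Suppose that the endpoints of these INP paths on $f^{70\theta}(\gamma_i)$ have passed each other, and let $I$ be the segment between them. By Lemma \ref{sep}, $f^{20\theta}(I)$ has length at least $m(4\theta)>6R$. But its endpoints lie at most $3R$ beyond the two cancelled parts, by Lemma \ref{inp}, and these parts are disjoint. This is a contradiction. So the two INP paths have disjoint interiors, and this persists up to time $\tau$.

Cut $\gamma$ at the initial point of each unsafe $\gamma_i$. By the above, and by Proposition \ref{one} for pieces with only one illegal turn, each of the at most $3d+1$ pieces has pseudo-legal reduced $f^\tau$-image. This settles the case $d=0$.

Let $d\ge1$. Then $\gamma'$ is a concatenation of at most $3d+1$ subpaths of pseudo-legal paths. Each of these cuts through at most two INP paths. So we can write $\gamma'=P_0P_1\dots P_\nu$ with all $P_i$ pseudo-legal and $\nu\le3d+2(3d+1)\le11d$.

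Fix $s$ and put $P_i'=[f^s(P_i)]$. For $i\ne j$, the segment $P'_i\cap P'_j$ has at most two illegal turns in its interior. Otherwise take three consecutive ones. The middle one is the tip of an INP path of $P_i'$ and of one of $P_j'$, and both lie between the outer two turns. By Lemma \ref{inp} these INP paths coincide, and so do their preimages in $P_i$ and $P_j$. This is impossible, as $\gamma'$ is reduced.

Now reduce $P_0'P_1'\dots P_\nu'$ from left to right. Each new factor cancels the remainders of some earlier factors completely, and of at most one more partially. So the cancellation takes place along at most $2\nu$ segments, each common to two factors. Each such segment, with its endpoints, meets at most four illegal turns of either factor. Counting also the $\nu$ junctions, we get
\[
\ILT([f^s(\gamma')])\ge\ILT(\gamma')-17\nu\ge\ILT(\gamma')-200\,d .
\]

For a loop, apply this inequality to the path that runs $j$ times around it, divide by $j$, and let $j\to\infty$ with $s$ fixed. If $d=0$ for the loop, then all maximal legal subpaths of its axis are safe, since otherwise these paths would lose a number of illegal turns proportional to $j$. Hence $\gamma'$ is pseudo-legal.
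\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is given by Propositions \ref{count} and \ref{noninj}.

In Proposition \ref{loss} we have $d=\exc(\gamma)-\exc(\gamma')$, and hence $\exc(\gamma')\le\frac{200}{201}\exc(\gamma)$. Since $(200/201)^{140}<\frac12$, the map $f^{140\tau}=f^{12600\theta}$ halves the excess. The excess never increases, so (3) follows.

After $\lceil\log_2(1+\ILT(\gamma))\rceil$ such halvings the excess is $0$. After $\tau$ more iterations the path is pseudo-legal, by Proposition \ref{loss}. This proves (2) for $\ILT(\gamma)\ge1$, and for legal $\gamma$ there is nothing to prove.
\end{proof}

\section{Sharpness of the bounds}\label{sec:ex}

\begin{example}\label{ex:sharp}
Let $\GG$ be a rose with petals $e_1,\dots,e_E$ and vertex group $A$, and let $1\ne c\in A$. Put $U=e_1c\,e_2c\cdots e_Ec$. Let $f$ be the identity on $A$, and set $f(e_i)=Ue_iU^{-1}$.

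The image of every oriented petal begins with $e_1$. So a turn with vertex group element $g$ is legal exactly if $g\ne1$. Hence $f$ is an expanding train track map, and its transition matrix is positive. It is injective by the normal form in free products.

Each of the $2E$ half-petals $b$ issuing from the vertex satisfies $f(b)=Ub$. So any two distinct ones form an INP path $\bar b\,b'$. This gives $E(2E-1)$ INP paths.

For an ordinary graph of rank $N$ with at least two gates at each vertex, we have $K=2N-2$. The resulting bound $\binom{2N-1}2$ is attained as well, by $a\mapsto a^2$ and $e_i\mapsto\bar a\,e_i\,a$ for $1\le i<N$. Here the edge $\bar a$ and the $2N-2$ halves of the $e_i$ all satisfy $f(b)=\bar a\,b$. Neither of these maps is surjective, and we do not determine the exact maximum among automorphisms.
\end{example}

\begin{example}\label{ex:lin}
On the rose with $E\ge2$ petals, consider the positive automorphism given by $e_i\mapsto e_{i+1}$ for $i<E$ and $e_E\mapsto e_Ee_1$. Its transition matrix is irreducible. For $\gamma=\bar e_1e_E$ and $s\le E-1$ we have $f^s(\gamma)=\bar e_{s+1}\,e_Ee_1\cdots e_s$. After reduction this path is first legal for $s=E-1$. A path that becomes legal cannot have been pseudo-legal with an illegal turn. So $t(\gamma)=E-1$.
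\end{example}

\begin{example}\label{ex:log}
Let $f(a)=ab$ and $f(b)=a$, and write $U_j=f^j(b)$. For $\nu\ge1$, add a third petal $e$ with $f(e)=U_\nu e$. This is a positive automorphism with $\|f\|\le2^\nu+1$. For $\gamma=(U_{\nu-1}\cdots U_1U_0)^{-1}e$ and $s\le\nu$ we find
\[
[f^s(\gamma)]=(U_{\nu-1}\cdots U_s)^{-1}e .
\]
The edges $a,b,e$ lie in one gate. So this path has an illegal turn for $s<\nu$, and it equals $e$ for $s=\nu$. Hence $t(\gamma)=\nu\ge\log_2(\|f\|-1)$.
\end{example}

\begin{example}\label{ex:noninj}
In Example \ref{ex:sharp}, take $A=\langle c\rangle\times\bigoplus_{j\ge1}\langle z_j\rangle$ with infinite cyclic factors. Let $f$ act on $A$ by $c\mapsto c$, $z_1\mapsto1$ and $z_{j+1}\mapsto z_j$. It is still an expanding train track map. The path $\bar e_1z_je_1$ has one illegal turn, keeps it for $j-1$ iterations, and then becomes trivial. So no exponent $\hat t$ works for all $j$.
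\end{example}

\begin{proof}[Proof of Theorem \ref{size}]
In the irreducible case, give the edges their Perron--Frobenius lengths, so that $f$ stretches each edge by $\lambda$. The longest edge occurs in the $f^j$-image of the shortest for some $j<E$. So the ratio of their lengths is at most $\lambda^E$. Hence $m(s)\ge\lambda^{s-E}$ and $Q\le2E\lambda^{2E}$. Moreover $\lambda^E\ge2$, since $m(E)\ge2$. This proves (1).

Part (2) follows from $m(jE)\ge2^j$ and $Q\le2E\|f\|^E$. Parts (3), (4) and (5) are Examples \ref{ex:sharp}--\ref{ex:noninj}.
\end{proof}

\end{document}
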